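\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[]{Coherent Distortions Are Power-Weighted: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chambers, Masatlioglu and Raymond showed that, with at least three states, the positive and continuous belief distortions that commute with conditioning are exactly the power-weighted ones. We give a short, self-contained proof. Three comparisons between pairs of beliefs reduce the distortion to one multiplicative function, and a boundedness argument shows that this function is a power. No theorem on functional equations is quoted, and continuity is needed only at a single point mass. We also shorten the proof of their characterization of joint distortions of states and signals.
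\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

People often act on probabilities that differ from the ones they are given. They neglect base rates, react too little to evidence, and overrate outcomes they hope for (see \citealp{benjamin2019} for a survey of errors in probabilistic reasoning). A common way to model such behavior is a distortion function $\phi$, which turns an objective belief $p$ into a subjective belief $\phi(p)$.

\citet{cmr}, henceforth CMR, call a distortion \emph{coherent} when it makes no difference whether an event is learned before or after the distortion is applied. Their main theorem states that, given positivity and continuity, coherence is equivalent to the \emph{power-weighted} form
\begin{equation}\label{eq:pw}
\phi(p)(\omega)=\frac{\psi(\omega)p(\omega)^{\alpha}}{\sum_{\omega'}\psi(\omega')p(\omega')^{\alpha}},
\qquad \alpha>0,\quad \psi(\omega)>0\text{ for all }\omega.
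\end{equation}

This note gives a simpler proof. The idea is that a coherent distortion can be read off one line segment, the one that runs from a point mass through the uniform belief. To illustrate, take three states and write beliefs up to scale. Divide by the image of the uniform belief, so that $(1,1,1)$ is left undistorted. Coherence says that the distorted odds between two states depend only on their objective odds. Hence ties are preserved, and along the segment
\[
(t,t,1)\longmapsto\big(h(t),h(t),1\big)
\]
for some function $h$. Every possible value of the odds against the third state occurs on this segment, so
\[
(x,y,1)\longmapsto\big(h(x),h(y),1\big).
\]
Finally, $(st,t,1)$ and $(s,1,1)$ give the same odds between the first two states, so $h(st)=h(s)h(t)$. A few more lines show that $h$ is a power.

Section~\ref{sec:states} states the theorem and records what the proof yields when continuity is weakened or dropped. Section~\ref{sec:joint} turns to the other result that CMR describe as a main one, on joint distortions of states and signals. The proofs are in Appendix~\ref{app:proofs}.

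\subsection{Related Literature}

The closest work is the proof in CMR. It introduces separate odds functions for different pairs of states. For triples of states it derives a Pexider equation in three unknown functions, whose solution is quoted from \citet[p.~144]{aczel}. It then matches the solutions across triples, builds the weights from the resulting constants, and reaches the boundary of the simplex by limits. In our proof the weights are known from the first line, and there is one unknown function whatever the number of states. The Pexider theorem, the matching and the construction of weights all drop out, and the boundary is handled by conditioning. We take from CMR the reading of coherence as a statement about odds. We also use their observation, made after their theorem, that the uniform belief reveals $\psi$.

A second literature concerns the aggregation of opinions. Power forms arise from conditions on ratios in \citet{aczelsaaty} and \citet{gwz}, and \citet{rhb} and \citet{dietrich} characterize geometric pooling through commutation with conditioning and further axioms. The idea of reducing such a problem to a multiplicative equation for odds belongs to that literature.

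The remaining tools are classical. Normalizing at a base point is the usual way to pass from Pexider's equation to Cauchy's. That boundedness on an interval suffices in Cauchy's equation goes back to \citet{darboux}, and the periodicity argument that we write out is a textbook proof of this fact; see \citet[Section~2.1]{aczel} for background. Our contribution is the direct route from coherence to that argument, through a single segment.

\section{Distortions of Beliefs over States}\label{sec:states}

Let $\Omega=\{1,\dots,n\}$ be the set of states and $\Delta(\Omega)$ the simplex of beliefs. Write $\delta_i$ for the point mass at $i$. A \emph{distortion} is any function $\phi$ from $\Delta(\Omega)$ to itself. It is \emph{positive} if $\phi(p)$ and $p$ always have the same support.

\begin{definition}
A positive distortion $\phi$ is \emph{coherent} if $\phi(p(\cdot|E))=\phi(p)(\cdot|E)$ for every belief $p$ and every event $E$ with $p(E)>0$.
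\end{definition}

Two conventions spare us normalizing constants. For a nonzero $x\in\mathbb{R}^n_+$, let $\phi(x)$ denote the image of the belief $x/\sum_i x_i$. Write $x\propto_E y$ if there is $\lambda>0$ with $x_i=\lambda y_i$ for all $i\in E$, and omit the subscript when $E=\Omega$. A coherent distortion satisfies
\begin{equation}\label{eq:compare}
x\propto_E y\quad\Longrightarrow\quad \phi(x)\propto_E\phi(y).
\end{equation}
Indeed, if $x$ and $y$ put mass on $E$, they have the same conditional on $E$, and by coherence so do their images. If they put no mass on $E$, neither do their images. We refer to an application of \eqref{eq:compare} as \emph{comparing $x$ with $y$ on $E$}.

A distortion of the form \eqref{eq:pw} preserves supports, and it is continuous because its denominator never vanishes. It is also coherent, since $\phi(p(\cdot|E))$ and $\phi(p)(\cdot|E)$ are both probability vectors proportional to $\mathbf{1}_E\,\psi\,p^{\alpha}$. The substance of the theorem is the converse.

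\begin{theorem}[CMR, Theorem 1]\label{thm:main}
For $n\geq 3$, the positive, coherent and continuous distortions are exactly those of the form \eqref{eq:pw}.
\end{theorem}

The proof appeals to continuity only once, and so it gives more. Call $h:\mathbb{R}_+\to\mathbb{R}_+$ \emph{multiplicative} if $h(0)=0$ and $h(st)=h(s)h(t)>0$ for all $s,t>0$.

\begin{corollary}\label{cor:weak}
Let $n\geq3$. A distortion is positive and coherent if and only if $\phi(p)(i)\propto\psi(i)h(p(i))$ for some strictly positive $\psi$ and some multiplicative $h$. Such a distortion is power-weighted as soon as it is continuous at one point mass.
\end{corollary}

\begin{remark}
Every continuous multiplicative $h$ defines a positive, coherent and continuous distortion $\phi(p)(i)\propto h(p(i))$. Theorem~\ref{thm:main} therefore contains the classical fact that every such $h$ is a power. In this sense the one analytic step of our proof cannot be avoided.
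\end{remark}

\section{Joint Distortions of States and Signals}\label{sec:joint}

Now add a finite set $\Theta$ of signals, and let $\phi$ be a positive distortion on $\Delta(\Omega\times\Theta)$. We view a joint belief $p$ as a matrix with columns $p_\theta=p(\cdot,\theta)$. Its marginal on $\Omega$ is then $\sum_\theta p_\theta$.

\begin{definition}
The distortion $\phi$ is \emph{strongly signal coherent} if it commutes with conditioning on every event $\Omega\times S$ of positive probability, where $S\subseteq\Theta$. It is \emph{weakly signal coherent} if this holds when $S$ is a singleton. It satisfies \emph{marginality} if there is a distortion $\phi^M$ on $\Delta(\Omega)$ such that $\sum_\theta\phi(p)_\theta=\phi^M\big(\sum_\theta p_\theta\big)$ for all $p$.
\end{definition}

Together, weak signal coherence and marginality force the power to equal one.

\begin{theorem}[CMR, Theorem 3]\label{thm:joint}
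Let $n\geq3$ and $|\Theta|\geq2$. If $\phi$ is positive, continuous and weakly signal coherent, and satisfies marginality, then there is a strictly positive $\psi$ such that
\[
\phi^M(q)(i)\propto\psi(i)q(i)
\qquad\text{and}\qquad
\phi(p)_\theta(i)\propto\psi(i)p_\theta(i)
\]
for all $q$, $p$ and $\theta$. If in addition $n\geq|\Theta|$, or $\phi$ is strongly signal coherent, then
\begin{equation}\label{eq:joint}
\phi(p)(i,\theta)=\frac{\psi(i)p(i,\theta)}{\sum_{j,\theta'}\psi(j)p(j,\theta')}.
\end{equation}
\end{theorem}

Our proof keeps the plan of CMR: reduce to Theorem~\ref{thm:main}, test two overlapping signals, and use linear independence. It is shorter because the first two steps become instances of one identity, \eqref{eq:segment} below.\footnote{The argument of CMR for \eqref{eq:joint} passes through the claim that $\phi$ leaves the probability of each signal unchanged. That claim fails for nonconstant $\psi$: if $p$ puts mass $1/2$ on each of $(1,\theta)$ and $(2,\theta')$, then \eqref{eq:joint} gives $\theta$ the probability $\psi(1)/(\psi(1)+\psi(2))$. The theorem is correct as stated, and our proof does not use the claim.}

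\begin{thebibliography}{99}

\bibitem[Acz\'el(1966)]{aczel}
J.~Acz\'el.
\newblock \emph{Lectures on Functional Equations and Their Applications}.
\newblock Academic Press, New York, 1966.

\bibitem[Acz\'el and Saaty(1983)]{aczelsaaty}
J.~Acz\'el and T.~L. Saaty.
\newblock Procedures for synthesizing ratio judgements.
\newblock \emph{Journal of Mathematical Psychology}, 27:93--102, 1983.

\bibitem[Benjamin(2019)]{benjamin2019}
D.~J. Benjamin.
\newblock Errors in probabilistic reasoning and judgment biases.
\newblock In \emph{Handbook of Behavioral Economics}, volume~2, pages 69--186. Elsevier, 2019.

\bibitem[Chambers, Masatlioglu and Raymond(2023)]{cmr}
C.~P. Chambers, Y.~Masatlioglu, and C.~Raymond.
\newblock Coherent distorted beliefs.
\newblock arXiv:2310.09879, 2023.

\bibitem[Darboux(1880)]{darboux}
G.~Darboux.
\newblock Sur le th\'eor\`eme fondamental de la g\'eom\'etrie projective.
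\newblock \emph{Mathematische Annalen}, 17:55--61, 1880.

\bibitem[Dietrich(2019)]{dietrich}
F.~Dietrich.
\newblock A theory of Bayesian groups.
\newblock \emph{No\^us}, 53:708--736, 2019.

\bibitem[Genest et~al.(1984)]{gwz}
C.~Genest, S.~Weerahandi, and J.~V. Zidek.
\newblock Aggregating opinions through logarithmic pooling.
\newblock \emph{Theory and Decision}, 17:61--70, 1984.

\bibitem[Russell et~al.(2015)]{rhb}
J.~S. Russell, J.~Hawthorne, and L.~Buchak.
\newblock Groupthink.
\newblock \emph{Philosophical Studies}, 172:1287--1309, 2015.

\end{thebibliography}

\appendix

\section{Proofs}\label{app:proofs}

\noindent\textbf{Proof of Theorem~\ref{thm:main}:}
Section~\ref{sec:states} checked that \eqref{eq:pw} has the three properties. Conversely, suppose $\phi$ has them. Put $\psi=\phi(1,\dots,1)$, which is strictly positive, and $F(x)_i=\phi(x)(i)/\psi(i)$. Then $F$ preserves supports, satisfies \eqref{eq:compare}, and fixes $(1,\dots,1)$.

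For $t>0$, comparing $(t,\dots,t,1)$ with $(1,\dots,1)$ on $\{1,\dots,n-1\}$ shows that
\[
F(t,\dots,t,1)\propto\big(h(t),\dots,h(t),1\big)
\]
for some $h(t)>0$, with $h(1)=1$. The same holds at $t=0$ with $h(0)=0$. If $x_n=1$, comparing $x$ with $(x_i,\dots,x_i,1)$ on $\{i,n\}$, for each $i<n$, gives
\begin{equation}\label{eq:form}
F(x)\propto\big(h(x_1),\dots,h(x_n)\big).
\end{equation}
Since $n\geq3$, this applies to $(st,t,1,\dots,1)$ and to $(s,1,\dots,1)$. Comparing them on $\{1,2\}$ gives
\begin{equation}\label{eq:mult}
h(st)=h(s)h(t)\qquad\text{for all }s,t>0.
\end{equation}

Continuity of $\phi$ at $\delta_n$ gives $h(t)\to0$ as $t\to0$, so $h$ is bounded on some interval $[\varepsilon,2\varepsilon]$ with $\varepsilon>0$. Define $\alpha$ by $h(2)=2^\alpha$, and let $r(t)=h(t)/t^\alpha$ for $t>0$. By \eqref{eq:mult}, $r(2t)=r(t)$. Thus $r$ takes all of its values on $[\varepsilon,2\varepsilon]$, and is bounded. But \eqref{eq:mult} also gives $r(t)^k=r(t^k)$ for all $k\in\mathbb{Z}$, and these powers are bounded only if $r(t)=1$. Hence $h(t)=t^\alpha$, and $\alpha>0$ because $h(t)\to0$.

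If $p(n)>0$, then \eqref{eq:form} with $x=p/p(n)$ says that $F(p)\propto p^\alpha$, which is \eqref{eq:pw}. If $p(n)=0$, the same conclusion follows by comparing $p$ with $p+\delta_n$ on $\{1,\dots,n-1\}$. $\Box$

\bigskip

\noindent\textbf{Proof of Corollary~\ref{cor:weak}:}
Equations \eqref{eq:form} and \eqref{eq:mult} were derived without continuity. Since $h(p(i)/p(n))=h(p(i))/h(p(n))$, the last paragraph of the preceding proof gives $\phi(p)(i)\propto\psi(i)h(p(i))$. Conversely, a distortion of this form is positive. It is coherent because $\phi(p(\cdot|E))$ and $\phi(p)(\cdot|E)$ are both proportional to $i\mapsto\mathbf{1}_E(i)\psi(i)h(p(i))$. For the last claim, continuity was used only at $\delta_n$, and any state may be labelled $n$. $\Box$

\bigskip

\noindent\textbf{Proof of Theorem~\ref{thm:joint}:}
Write $f=\phi^M$. If the only nonzero column of $p$ is $p_\theta=q$, then by positivity and marginality the only nonzero column of $\phi(p)$ is $\phi(p)_\theta=f(q)$. So $f$ is positive and continuous. Applying this observation to the conditional of an arbitrary $p$ on a signal, weak signal coherence gives
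\begin{equation}\label{eq:column}
\phi(p)_\theta\propto f(p_\theta)\qquad\text{whenever }p_\theta\neq0.
\end{equation}
Given nonzero $x,y\in\mathbb{R}^n_+$, take $p$ proportional to a matrix whose two nonzero columns are $x$ and $y$. Summing the columns of $\phi(p)$ yields
\begin{equation}\label{eq:segment}
f(x+y)=af(x)+bf(y)\qquad\text{for some }a,b>0.
\end{equation}

If $0<q(E)<1$, take $x=q\mathbf{1}_E$ and $y=q\mathbf{1}_{\Omega\setminus E}$. Conditioning \eqref{eq:segment} on $E$ gives $f(q)(\cdot|E)=f(q(\cdot|E))$. If $q(E)=1$, this equality holds by positivity. So $f$ is coherent, and by Theorem~\ref{thm:main} it has the form \eqref{eq:pw}. Next take $x=\delta_1+\delta_2$ and $y=\delta_2+\delta_3$. After division by $\psi$, \eqref{eq:segment} says that $(1,2^\alpha,1)$ is a linear combination of $(1,1,0)$ and $(0,1,1)$. Hence $\alpha=1$. With \eqref{eq:column} and positivity, this proves the first two claims.

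For a given $p$ we may now write $\phi(p)(i,\theta)=c_\theta\psi(i)p(i,\theta)$. Summing over $\theta$ and using the formula for $f$, we get
\[
\sum_\theta c_\theta p_\theta=c\sum_\theta p_\theta,
\qquad\text{where}\quad c^{-1}=\sum_{j,\theta}\psi(j)p(j,\theta).
\]
Thus \eqref{eq:joint} holds whenever the nonzero columns of $p$ are linearly independent. If $n\geq|\Theta|$, such $p$ are dense, and continuity finishes the proof.

Suppose instead that $\phi$ is strongly signal coherent, and take $p$ whose columns are pairwise linearly independent. Then \eqref{eq:joint} holds for the conditional of $p$ on any two signals $\theta,\theta'$, so strong signal coherence gives $c_\theta=c_{\theta'}$. Hence \eqref{eq:joint} holds for $p$. Such $p$ are dense, and continuity again finishes the proof. $\Box$

\end{document}
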